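# Nanoparticles in a rotating field of arbitrary frequency: Mean first-passage times with uniform error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an explicit formula for the mean first-passage times (MFPTs) of the magnetic moment of a uniaxial nanoparticle in a circularly polarized field, and we prove an error bound that is uniform in frequency and temperature. The formula covers slow, resonant, and rapid rotation at any fixed damping. Its only small parameter is $h/\sqrt{1+\Omega^2}$, where $h$ and $\Omega$ are the reduced amplitude and frequency. Two factors multiply the MFPT in an effective axial field. The first contains the logarithmic susceptibility, which we obtain in elementary closed form. It shows that a weak field lowers both activation barriers linearly in $h$ at every finite frequency. The second gives the leading correction to the known high-frequency theory and determines down to which temperatures that theory is accurate. All higher orders of the activation barrier are reduced to quadratures. The results are applied to the relaxation time and the induced magnetization.

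## I. INTRODUCTION

The lifetime of a metastable state is naturally measured by a mean first-passage time (MFPT). For a uniaxial nanoparticle in an axial field, symmetry reduces this quantity to a double integral, whose low-temperature form is Brown's law [1]. A field rotating about the easy axis destroys both the symmetry and detailed balance. The problem is then two-dimensional, and even the stationary density is unknown.

Denisov, Sakmann, Talkner, and Hänggi [2,3] showed by formal averaging that a rapidly rotating field acts like an axial field of magnitude $h^2/\Omega$. Their calculation does not control the error at low temperatures, where small changes of the barrier are exponentially amplified. Floquet expansions extend the averaging systematically but remain high-frequency methods [4,5]. Near resonance, approximate treatments give corrections of Lorentzian form [6,7]. Energy averaging [8] applies to weak damping, and optimal switching paths have been computed numerically [9]. A static transverse field was treated in Ref. [10].

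For driven systems in general, Smelyanskiy, Dykman, and co-workers introduced the logarithmic susceptibility, which describes a barrier change linear in the amplitude. They also found the associated Bessel-function enhancement of the rate [11,12]. Weak-noise expansions for stronger driving are given in Refs. [13,14]. Rigorous results concern the passage through a periodic orbit [15], slow forcing [16], and nonreversible transitions through a nondegenerate saddle [17]. They do not cover the present situation, in which a whole circle of escape paths is nearly optimal and the frequency is unbounded.

Here we prove a single formula, Eq. (4.13), for all frequencies and temperatures. The idea of the logarithmic susceptibility and the Bessel form belong to Refs. [11,12], and the leading effective field to Refs. [2,3]. To our knowledge, three results are new: the closed form (4.3) of the susceptibility, the barrier correction (4.12), and the uniform error bound, which Eq. (3.8) extends to every order.

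Section II defines the model. In Sec. III we establish a general formula for weak perturbations of an axially symmetric system that rotates arbitrarily fast. We evaluate it for the nanoparticle in Sec. IV and discuss magnetic relaxation in Sec. V. Section VI gives our conclusions.

## II. MODEL AND BACKWARD EQUATION IN THE ROTATING FRAME

We use the stochastic Landau-Lifshitz model of Refs. [2,3] with damping $\lambda>0$. Fields are measured in units of the anisotropy field $H_a$, frequencies in units of the Larmor frequency $\omega_r$, and time in units of $1/\lambda\omega_r$. The rotating field has amplitude $h$, frequency $\Omega\ge0$, and sense $\rho=\pm1$. A static axial field $H_z$ is allowed. We put $a=mH_a/2k_BT$ and $\epsilon=1/2a$.

In the rotating frame the direction of the moment is $(x,y,z)=(\sin\theta\cos\psi,\sin\theta\sin\psi,\cos\theta)$. The map $(\theta,\psi)\to(\pi-\theta,-\psi)$ turns the down state ($\sigma=-1$) into the up state ($\sigma=+1$). Both are therefore described by escape from $\theta=0$, with
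$$\nu=\sigma\rho\Omega,\qquad H=\sigma H_z .$$
The backward operator is $L=\epsilon\Delta+b\cdot\nabla$, where $\Delta$ is the Laplacian on the unit sphere, $b\cdot\nabla=b^\theta\partial_\theta+b^\psi\partial_\psi$, and
$$
\begin{aligned}
b^\theta&=-(z+H)\sin\theta+h\,(z\cos\psi-\lambda^{-1}\sin\psi),\\
b^\psi&=\frac{z+H-\nu}{\lambda}-h\,\frac{\lambda^{-1}z\cos\psi+\sin\psi}{\sin\theta}.
\end{aligned}\tag{2.1}
$$

The moment starts at polar angle $\theta_0$, with any azimuth, and is absorbed at the time $\tau_e$ when it first reaches $\theta=\phi$. For a function $g$ we write $\mathcal T[g]=\langle\int_0^{\tau_e}g\,d\tau\rangle$, so that the MFPT is $\mathcal T=\mathcal T[1]$. We shall use Dynkin's formula, which states that $\mathcal T[Lf]$ equals the mean value of $f$ at absorption minus its initial value.

For $h=0$ the polar motion takes place in the potential
$$V(\theta)=\tfrac12\sin^2\theta+H(1-\cos\theta),$$
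whose maximum $V_*=(1+H)^2/2$ lies at $\theta_*=\arccos(-H)$. The MFPT is then
$$
\mathcal T_0(H)=\frac1\epsilon\int_{\theta_0}^{\phi}d\theta\,\frac{e^{V(\theta)/\epsilon}}{\sin\theta}\int_0^\theta d\vartheta\,\sin\vartheta\;e^{-V(\vartheta)/\epsilon}.\tag{2.2}
$$
We fix a margin $d_0>0$ and require
$$
|H|\le1-d_0,\qquad \theta_0\le\theta_*-d_0,\qquad\theta_*+d_0\le\phi\le\pi-d_0 .\tag{2.3}
$$
Laplace's method at $(\theta,\vartheta)=(\theta_*,0)$ gives Brown's law,
$$
\mathcal T_0(H)=\sqrt{\frac\pi a}\,\frac{e^{a(1+H)^2}}{(1-H^2)(1+H)}\,[1+O(1/a)],\tag{2.4}
$$
together with
$$
\partial_H\ln\mathcal T_0=\frac{1+H}{\epsilon}+O(1),\qquad \partial_{\theta_0}\ln\mathcal T_0,\ \partial_\phi\ln\mathcal T_0=O(1).\tag{2.5}
$$
For bounded $a$, Eq. (2.5) is immediate from (2.2), so it holds at all temperatures.

Throughout, the positive constants $c,C$ and those implied by $O(\cdot)$ may depend on $\lambda$, $d_0$, and the order of expansion. They never depend on $h$, $\Omega$, or $a$.

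## III. GENERAL FORMULA FOR THE MFPTs

### A. Shift of the barrier

To include strong, rapidly rotating fields later, we consider a family of operators
$$L_t=\epsilon A_t\Delta+b_t\cdot\nabla,\qquad0\le t\le1 .$$
At $t=0$ we take $A_0=1$ and the drift (2.1) with $h=0$. We assume (2.3) and, for a small number $\eta>0$,
$$
\partial_t^jA_t,\ \partial_t^jb_t=O(\eta^j),\qquad j\ge1.\tag{3.1}
$$
The operator of interest is $L=L_1$, and we omit the index $t=1$. The absorbing boundary may be any curve $\theta=\phi+O(\eta)$. Estimates in this subsection, including (3.1), hold with any fixed number of spatial derivatives on compact subsets of the stated domains.

We expand the weak-noise Hamilton-Jacobi equation, as in the theory of nonequilibrium potentials [18], separately from the well and from the barrier. Define
$$
\mathcal H_t[S]=A_t|\nabla S|^2+b_t\cdot\nabla S,\qquad
\mathcal G_t[\Theta]=A_tV'(\Theta)|\nabla\Theta|^2+b_t\cdot\nabla\Theta .\tag{3.2}
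$$
Then $\mathcal H_t[V(\Theta)]=V'(\Theta)\,\mathcal G_t[\Theta]$ and $\mathcal H_0[V]=\mathcal G_0[\theta]=0$. The linearizations at these two solutions are $\mathcal D$ and $\mathcal D+V''$, where
$$
\mathcal D=V'\partial_\theta+\lambda^{-1}(z+H-\nu)\,\partial_\psi .\tag{3.3}
$$
The flow $\Phi_\tau$ of $\mathcal D$ leads from the pole $\theta=0$ to the circle $\theta=\theta_*$.

Insert $V+\sum_j t^jS_j$ and $\theta+\sum_j t^j\Theta_j$ into $\mathcal H_t=0$ and $\mathcal G_t=0$. At order $t^j$ this gives
$$
\mathcal DS_j=-R_j,\qquad(\mathcal D+V'')\Theta_j=-G_j,\tag{3.4}
$$
where $R_j$ and $G_j$ are the coefficients of $t^j$ in $\mathcal H_t[V+\sum_{i<j}t^iS_i]$ and $\mathcal G_t[\theta+\sum_{i<j}t^i\Theta_i]$. We take the solutions
$$
\begin{aligned}
S_j&=-\int_{-\infty}^0R_j\circ\Phi_\tau\,d\tau &&(0\le\theta<\theta_*),\\
\Theta_j&=\int_0^\infty\exp\Big(\int_0^\tau V''\circ\Phi_u\,du\Big)\,G_j\circ\Phi_\tau\,d\tau &&(0<\theta<\pi).
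\end{aligned}\tag{3.5}
$$

The second integral converges with all derivatives, because $V''(\theta_*)<0$ and the derivatives of $\Phi_\tau$ stay bounded as $\tau\to\infty$.

For the first integral, note that $V+\sum_{i<j}t^iS_i$ has a minimum which tends to the pole as $t\to0$. At this minimum $\mathcal H_t=t^jR_j+O(t^{j+1})$ vanishes. Hence $R_j=0$ at the pole. Since $\Phi_\tau$ contracts exponentially to the pole as $\tau\to-\infty$, this integral also converges with all derivatives.

These bounds do not depend on $\nu$. The frequency enters $\Phi_\tau$ only through a rigid rotation, which preserves the norms of all derivatives. The term $-(\nu/\lambda)\partial_\psi$ in (3.2) is linear and independent of $t$. It therefore contributes neither to $R_j,G_j$ nor to the Taylor remainder of a truncated series. By induction, $S_j,\Theta_j=O(\eta^j)$.

Fix $n\ge1$ and put
$$S=V+\sum_{j=1}^nS_j+\text{const},\qquad \Theta=\theta+\sum_{j=1}^n\Theta_j,$$
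choosing the constant so that the minimum of $S$ near the pole is zero. Then
$$
S-V,\ \Theta-\theta=O(\eta),\qquad \mathcal H[S],\ \mathcal G[\Theta]=O(\eta^{n+1}).\tag{3.6}
$$
The mismatch of the two expansions,
$$
\mathcal U=S-V(\Theta)=O(\eta),\tag{3.7}
$$
plays the role of a path-dependent shift of the barrier. In the rest of this section we prove that, for small $\eta$ and all $\epsilon>0$ and $\nu$,
$$
\mathcal T=\frac{\mathcal T_0(H)}{\overline{e^{-\mathcal U/\epsilon}}}\;\exp O\Big(\eta\ln\frac1\eta+\frac{\eta^{n+1}}\epsilon\Big).\tag{3.8}
$$
The overbar is the average over $\psi$ on any fixed circle with $0<\theta<\theta_*$.

### B. Two auxiliary estimates

*Comparison with axial motion.* Let $\ell(\theta)\ge0$ be smooth and constant near the pole. Define $\mathcal T_\pm$ as functions of the starting angle by (2.2), with $\ell(\vartheta)$ inserted in the inner integral and with $V\to V\pm C\eta\theta$, $\phi\to\phi\pm C\eta$. They are twice differentiable and nonincreasing, and
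$$L\mathcal T_\pm=A\big[-\ell+(b^\theta/A+V'\pm C\eta)\,\mathcal T_\pm'\big].$$
For large $C$ we thus have $L\mathcal T_+\le-A\ell\le L\mathcal T_-$, while $\mathcal T_-\le0\le\mathcal T_+$ on the absorbing curve. Dynkin's formula gives
$$
\mathcal T_-/\max A\le\mathcal T[\ell]\le\mathcal T_+/\min A .\tag{3.9}
$$

With $\ell=1$ and (2.5), this implies $\ln(\mathcal T/\mathcal T_0)=O(\eta+\eta/\epsilon)$. Equation (3.8) follows whenever $1/\epsilon\le C\ln(1/\eta)$, for any fixed $C$. From now on we may therefore assume that $\epsilon$ is small and that the errors $O(e^{-c/\epsilon})$ met below are $O(\eta)$.

*Gradient bound in the well.* Let $D$ be a closed polar cap smaller than a hemisphere. Call a vector field $X$ contracting if $e\cdot\nabla_eX\le-c|e|^2$ on $D$ for all tangent vectors $e$. Let $X$ be contracting, let $\iota$ equal 0 or 1, and suppose that
$$\epsilon A\Delta E+X\cdot\nabla E+\iota A|\nabla E|^2=r\ \text{ in }D,\qquad\partial_\theta E=0\ \text{ on }\partial D .$$
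Then $M=\max|\nabla E|$ obeys
$$
\tfrac12cM\le\max|\nabla r|+\iota\,M^2\max|\nabla A| .\tag{3.10}
$$

The proof uses Bernstein's method [19]. On $\partial D$ we have $\partial_\theta|\nabla E|^2=-2\cot\theta\,|\nabla E|^2$, so a positive maximum of $|\nabla E|^2$ is interior. At that point $\nabla|\nabla E|^2=0$. Bochner's identity and the positive curvature of the sphere give there
$$0\ge\tfrac12\Delta|\nabla E|^2\ge|\nabla^2E|^2+\nabla E\cdot\nabla\Delta E,$$
where $\nabla^2E$ is the Hessian. Differentiating the equation along $\nabla E$ and using $|\Delta E|\le\sqrt2\,|\nabla^2E|$, we find
$$0\ge\epsilon A|\nabla^2E|^2-\sqrt2\,\epsilon M|\nabla A||\nabla^2E|+cM^2-M|\nabla r|-\iota M^3|\nabla A| .$$
The sum of the first two terms is at least $-\epsilon M^2|\nabla A|^2/2A\ge-cM^2/2$. This proves (3.10).

For $X=b_0$ and $X=-\mathcal D$ one has $e\cdot\nabla_eX=[-(1+H)+O(\theta^2)]|e|^2$, since a rigid rotation does not contribute. We can thus fix $D=\{\theta\le\theta_6\}$, with $\theta_6<\theta_*/2$ independent of $\nu$, on which these fields and their $O(\eta)$ perturbations are contracting.

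We set $\theta_j=j\theta_6/6$ and $V_j=V(\theta_j)$ for $j=1,\dots,6$, and
$$\delta=\eta^{n+1}+\epsilon\eta .$$
The symbol $\lesssim$ denotes an inequality up to a factor $C\epsilon^{-C}e^{C\eta/\epsilon}$.

### C. Rate of escape

*Density in the well.* Let $L^*P=\epsilon\Delta(AP)-\operatorname{div}(bP)$. For $P=e^{(E-S)/\epsilon}$, differentiation gives
$$\epsilon L^*P/P=\epsilon A\Delta E+X\cdot\nabla E+A|\nabla E|^2+r_0,$$
where
$$
\begin{aligned}
X&=-b-2A\nabla S+2\epsilon\nabla A=-\mathcal D+O(\eta),\\
r_0&=\mathcal H[S]-\epsilon\,(A\Delta S+2\nabla A\cdot\nabla S+\operatorname{div}b)+\epsilon^2\Delta A .
\end{aligned}
$$
Since $\operatorname{div}b_0=-\Delta V$, both $r_0$ and $\nabla r_0$ are $O(\delta)$.

For $0\le u\le1$, let $e^{E_u/\epsilon}$ be the principal Neumann eigenfunction of $\epsilon A\Delta+X\cdot\nabla+ur_0/\epsilon$ on $D$, normalized by $E_u=0$ at the pole. By the Krein-Rutman theorem it is positive and its eigenvalue is simple. Hence $M_u=\max|\nabla E_u|$ is continuous in $u$, with $M_0=0$.

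Equation (3.10) gives $M_u\le C\delta+C\eta M_u^2$. For small $\eta$ this excludes $M_u=1$. By continuity $M_u<1$, and therefore $M_u=O(\delta)$. Taking $E=E_1$, we obtain a density with
$$
L^*P=\mu P,\qquad P=e^{[-S+O(\delta)]/\epsilon},\qquad J\equiv b^\theta P-\epsilon\,\partial_\theta(AP)=O(\eta)P .\tag{3.11}
$$
Integration over $D$ shows that the constant $\mu$ satisfies $\mu\int_DP=-\oint_{\partial D}J$.

*Trial functions across the barrier.* Put $q_\pm=Q_\pm(\Theta)$, where
$$Q_\pm(\Theta)=\frac1{N_\pm}\int_{\theta_1}^\Theta\frac{d\vartheta}{\sin\vartheta}\,e^{[V(\vartheta)\pm C_1\delta\vartheta]/\epsilon},\qquad Q_\pm(\phi)=1 .$$
Then
$$Lq_\pm=Q_\pm'\Big\{\mathcal G[\Theta]+\epsilon A\big(\Delta\Theta-|\nabla\Theta|^2\cot\Theta\big)\pm C_1\delta A|\nabla\Theta|^2\Big\}.$$
The first two terms in braces are $O(\delta)$, by (3.6) and $\Delta\theta=\cot\theta$. A large constant $C_1$ therefore ensures $\pm Lq_\pm\ge0$ between $\theta_2$ and the absorbing curve.

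Let $\zeta(\theta)$ increase smoothly from 0 for $\theta\le\theta_2$ to 1 for $\theta\ge\theta_3$. We have $L(\zeta q_\pm)=\zeta Lq_\pm+g_\pm$, with
$$g_\pm=q_\pm L\zeta+2\epsilon A\nabla\zeta\cdot\nabla q_\pm,\qquad\|g_\pm\|_{C^1}\lesssim e^{(V_3-V_*)/\epsilon}.$$
This bound is uniform in $\nu$ because $\zeta$ does not depend on $\psi$. Up to $O(e^{-c/\epsilon})$, the function $\zeta q_\pm$ equals 0 at the start and 1 at absorption. Dynkin's formula yields
$$
\mathcal T[g_+]\le1+O(e^{-c/\epsilon}),\qquad\mathcal T[g_-]\ge1-O(e^{-c/\epsilon}).\tag{3.12}
$$

*Replacement of $g_\pm$ by constants.* We suppress the index $\pm$. By the Fredholm alternative there is a unique constant $k$ for which
$$
Lf=g-k\ \text{ in }D,\qquad\partial_\theta f=0\ \text{ on }\partial D\tag{3.13}
$$
is solvable. The maximum principle gives $|k|\le\max|g|$. If $f=0$ at the pole, Eq. (3.10) with $\iota=0$ gives $\|f\|_{C^1}\le C\|g\|_{C^1}$.

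Let $\tilde\zeta(\theta)$ decrease smoothly from 1 for $\theta\le\theta_5$ to 0 for $\theta\ge\theta_6$. The function $L(\tilde\zeta f)-(g-k)$ vanishes for $\theta\le\theta_5$ and is bounded by $C\|g\|_{C^1}$ elsewhere. Choose $\ell$ rising from 0 at $\theta_4$ to 1 at $\theta_5$. Equation (3.9) gives $\mathcal T[\ell]\lesssim e^{(V_*-V_4)/\epsilon}$. Dynkin's formula for $\tilde\zeta f$ then shows that
$$|\mathcal T[g]-k\mathcal T|\le C\|g\|_{C^1}(1+\mathcal T[\ell])\lesssim e^{-(V_4-V_3)/\epsilon}.$$
For small $\eta$ this is exponentially small, and (3.12) becomes
$$
k_+\mathcal T\le1+O(\eta),\qquad k_-\mathcal T\ge1-O(\eta).\tag{3.14}
$$

*Evaluation of the constants.* Multiplying (3.13) by $P$ and integrating, we get
$$
\Big|\int_DP(g-k)\Big|=\Big|\mu\int_DPf+\oint_{\partial D}Jf\Big|\lesssim e^{-(V_*+V_6-V_3)/\epsilon}.\tag{3.15}
$$
Another integration by parts gives
$$\int_DPg=\int_D\zeta'\,(qJ+\epsilon AP\,\partial_\theta q).$$
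Since $V'\ge c$ on $[\theta_1,\theta_6]$, we have $0\le Q\le C\epsilon Q'$ on the support of $\zeta'$. By (3.11), the bracket equals $\epsilon PQ'(\Theta)[1+O(\eta)]$. Thus
$$
\int_DPg=\frac{2\pi\epsilon}{N_0}\,e^{O(\delta/\epsilon)}\int d\theta\,\zeta'(\theta)\,\overline{e^{-\mathcal U/\epsilon}},\tag{3.16}
$$
where $N_0$ is $N_\pm$ at $\delta=0$. Compared with (3.16), the quantity (3.15) is exponentially small.

A rotation by an angle $O(\eta)$ moves the minimum of $S$ to the pole, after which $S=[1+O(\eta)]V$. Hence $\int_DP=Z_0e^{O(\delta/\epsilon)}$, with $Z_0=\int_De^{-V/\epsilon}$. Equation (2.2) also gives $\mathcal T_0=(N_0Z_0/2\pi\epsilon)[1+O(e^{-c/\epsilon})]$. Combining these relations, we obtain
$$
k_\pm\mathcal T_0=e^{O(\delta/\epsilon)}\int d\theta\,\zeta'(\theta)\,\overline{e^{-\mathcal U/\epsilon}} .\tag{3.17}
$$

*Independence of the circle.* The field $Y=b+A\nabla[S+V(\Theta)]=\mathcal D+O(\eta)$ satisfies
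$$Y\cdot\nabla\mathcal U=\mathcal H[S]-\mathcal H[V(\Theta)]=O(\eta^{n+1}).$$
Its trajectories join any two fixed circles in $0<\theta<\theta_*$ in a bounded time, so $\mathcal U$ changes along them by $O(\eta^{n+1})$.

The field $\mathcal D/(V'\sin\theta)$ is divergence-free, so $Y/(V'\sin\theta)$ has divergence $O(\eta)$. Its flux element $(Y^\theta/V')\,d\psi$, and hence $d\psi$ itself, is transported between the circles up to a factor $1+O(\eta)$. The average in (3.17) is therefore independent of $\theta$ up to a factor $e^{O(\delta/\epsilon)}$. Since $\int\zeta'd\theta=1$, Eqs. (3.14) and (3.17) prove (3.8).

## IV. ROTATING FIELD OF ARBITRARY FREQUENCY

We return to the drift (2.1) and define
$$
\eta=\frac h{\sqrt{1+\Omega^2}},\qquad H_1=H-\nu\eta^2 .\tag{4.1}
$$
We assume that $\eta$ is small, that $|H|\le1-d_0$, and that (2.3) holds with $H_1$ in place of $H$. In particular, $\Omega\eta^2\le2$. We treat separately the frequencies below and above $\Omega_0=4(1+\lambda)$.

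### A. Low and resonant frequencies

For $\Omega\le\Omega_0$ we have $h=O(\eta)$. The family obtained from (2.1) by $h\to th$ satisfies the assumptions of Sec. III, with margin $d_0/2$. We take $n=1$, so that $\mathcal U=S_1-V'\Theta_1+O(\eta^2)$.

For any family, $R_1=V'G_1$, and the exponential weight in (3.5) equals $(V'\circ\Phi_\tau)/V'$. Therefore
$$
S_1-V'\Theta_1=-\int_{-\infty}^\infty R_1\circ\Phi_\tau\,d\tau .\tag{4.2}
$$
In the present case $R_1=hV'\operatorname{Re}[(z+i/\lambda)e^{i\psi}]$. The right side of (4.2) is thus $-h\operatorname{Re}\mathcal I$, where
$$\mathcal I=\int_0^{\theta_*}(z+i/\lambda)\,e^{i\psi(\theta)}d\theta,\qquad\frac{d\psi}{d\theta}=\frac{z+H-\nu}{\lambda(z+H)\sin\theta}.$$

The variable $v=\frac{1-H}{1+H}\tan^2\frac\theta2$ runs from 0 to 1 and satisfies
$$\frac{d\theta}{\sin\theta}=\frac{dv}{2v},\qquad\frac1{z+H}=\frac1{1+H}+\frac{2v}{(1-H^2)(1-v)},\qquad\frac{d\theta}{z+H}=\frac{dv}{\sqrt{(1-H^2)v}\,(1-v)} .$$
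It follows that $\psi=\psi_0+p\ln v+p'\ln(1-v)$, with
$$p=\frac{1+H-\nu}{2\lambda(1+H)},\qquad p'=\frac{\nu}{\lambda(1-H^2)} .$$

Next we use the identity
$$\frac d{d\theta}\big(\sin\theta\,e^{i\psi}\big)=\Big[z+\frac i\lambda-\frac{i\nu}{\lambda(z+H)}\Big]e^{i\psi}.$$
If $\nu$ is given a small negative imaginary part, $\sin\theta\,e^{i\psi}$ vanishes at both ends of the path. Then $\mathcal I$ reduces to Euler's beta integral:
$$
\mathcal I=\frac{i\nu\,e^{i\psi_0}}{\lambda\sqrt{1-H^2}}\int_0^1v^{ip-1/2}(1-v)^{ip'-1}dv
=e^{i\psi_0}\sqrt{1-H^2}\;\frac{\Gamma(\frac12+ip)\,\Gamma(1+ip')}{\Gamma(\frac12+ip+ip')} .
$$
By dominated convergence in the original integral, the last expression also holds for real $\nu$.

Let $\chi=|\mathcal I|$. Using $|\Gamma(\frac12+ip)|^2=\pi/\cosh\pi p$ and $|\Gamma(1+ip')|^2=\pi p'/\sinh\pi p'$, we find
$$
\boxed{\;\chi^2(H,\nu)=\frac{\pi\nu}\lambda\left[\coth\frac{\pi\nu}{\lambda(1-H^2)}+\tanh\frac{\pi(1+H-\nu)}{2\lambda(1+H)}\right].\;}\tag{4.3}
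$$
The equivalent product form
$$
\chi^2=(1-H^2)\,\frac{\pi p'}{\sinh\pi p'}\,\frac{\cosh\pi(p+p')}{\cosh\pi p}\tag{4.4}
$$
shows that $\chi>0$. It also shows that $\chi$ and its first derivatives are $O(e^{-c\Omega})$ for large $\Omega$. At $\nu=0$ it gives $\chi=\sin\theta_*$, as required by the Zeeman energy at the static saddle.

On a fixed circle, $\psi_0$ differs from $\psi$ by a constant. The average in (3.8) therefore produces the modified Bessel function $I_0$:
$$
\mathcal T=\frac{\mathcal T_0(H)}{I_0(2ah\chi)}\,\exp O\Big(\eta\ln\frac1\eta+a\eta^2\Big),\qquad\Omega\le\Omega_0 .\tag{4.5}
$$

### B. High frequencies

For $\Omega>\Omega_0$ the amplitude can be as large as $\sqrt\Omega$ in order of magnitude, and the field is not a small perturbation. We first remove it by a conformal map of the sphere.

In the stereographic coordinate $w=e^{i\psi}\tan(\theta/2)$, precession and damping combine into one complex factor [20], here $\beta=1-i/\lambda$. Let $\mathcal M[B_\perp,B_\parallel]$ denote the vector field $\dot w=\frac12B_\perp(1-w^2)-B_\parallel w$. Its polar component is
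$$
\mathcal M^\theta=\operatorname{Re}\big[B_\perp(z\cos\psi-i\sin\psi)-B_\parallel\sin\theta\big],\tag{4.6}
$$
and the drift (2.1) is
$$b=\mathcal M[\beta h,\ \beta H+i\nu/\lambda]+z\,\mathcal M[0,\beta].$$

Write $w=\tan(\xi/2)$ with $\xi=\xi_1+i\xi_2$. Then
$$(x,y,z)=\frac{(\sin\xi_1,\ \sinh\xi_2,\ \cos\xi_1)}{\cosh\xi_2},\qquad\Delta=\cosh^2\!\xi_2\,(\partial_{\xi_1}^2+\partial_{\xi_2}^2),$$
and $\mathcal M$ becomes $\dot\xi=B_\perp\cos\xi-B_\parallel\sin\xi$. The substitution $\xi\to\xi+\alpha$, with complex $\alpha=\alpha_1+i\alpha_2$, is a Möbius transformation of $w$ and is smooth on the whole sphere. It rotates $(B_\perp,B_\parallel)$ through the complex angle $\alpha$.

Define $\Lambda$ and the real numbers $H_e,\nu_e$ by
$$
\Lambda=\sqrt{(\beta H+i\nu/\lambda)^2+\beta^2h^2}=\beta H_e+i\nu_e/\lambda,\tag{4.7}
$$
taking the branch close to $\beta H+i\nu/\lambda$. For $\sin\alpha=\beta h/\Lambda$ the transformed operator has exactly the coefficients
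$$
\begin{aligned}
A&=(\cosh\alpha_2+y\sinh\alpha_2)^2,\\
b&=\mathcal M[0,\Lambda]+\frac{z\cos\alpha_1-x\sin\alpha_1}{\cosh\alpha_2+y\sinh\alpha_2}\;\mathcal M[-\beta\sin\alpha,\ \beta\cos\alpha].
\end{aligned}\tag{4.8}
$$

To determine $H_e$, put $\kappa=1+i\lambda$ and expand the root, using $h^2=O(\Omega)$:
$$-i\lambda\Lambda=\nu-\kappa H+\frac{\kappa^2h^2}{2\nu}+\frac{\kappa^3Hh^2}{2\nu^2}-\frac{\kappa^4h^4}{8\nu^3}+O(\eta^2/\Omega).$$
The imaginary part gives
$$
H_e=H_1-\tfrac12\eta^2\big[2H+(1-\lambda^2)H_1\big]+O(\eta^2/\Omega).\tag{4.9}
$$
Also, $H_e-H$ and $\nu_e-\nu$ are $O(\Omega\eta^2)$.

We define $L_t$ by (4.8) with $\sin\alpha=t\beta h/\Lambda$ at fixed $\Lambda$. Since $\alpha=O(\eta)$, condition (3.1) holds. The operator $L_0$ is the axial one with parameters $(H_e,\nu_e)$, to which $V$ and $\theta_*$ now refer. The starting point and the absorbing circle move by $O(\eta)$, which is harmless by (2.5). We apply (3.8) with $n=3$, so that $\eta^{n+1}=O(\eta^2/\Omega)$.

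Solving (3.4) for the terms containing $\nu_e\partial_\psi$ shows that
$$S_j-\overline S_j,\ \ \Theta_j-\overline\Theta_j=O(\eta^j/\Omega),$$
together with their derivatives. The family is invariant under $(t,\psi)\to(-t,\psi+\pi)$, so the averages vanish for odd $j$. Consequently $\sum S_j$ and $\sum\Theta_j$ are $O(\eta/\Omega+\eta^2)$. The constant in $S$ and the nonlinear part of $V(\Theta)$ are quadratic in these sums. Therefore
$$
\mathcal U=(S_1-V'\Theta_1)+(\overline S_2-V'\overline\Theta_2)+O(\eta^2/\Omega).\tag{4.10}
$$

*First order.* Undoing the substitution turns $L_t$ into the operator with $A=1$ and drift $\mathcal M[t\beta h,\Lambda\cos\alpha+\beta z]$. To first order in $t$ this is the family of Sec. IV A with parameters $(H_e,\nu_e)$. A change of coordinates generated by a field $\Xi$ alters $R_1$ only by $-\mathcal D(\Xi\cdot\nabla V)$. This term drops out of (4.2), because $\nabla V$ vanishes at both ends of the path.

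The first bracket in (4.10) is thus a pure first harmonic of amplitude $h\chi(H_e,\nu_e)$. Replacing this amplitude by $h\chi(H,\nu)$ costs $O(h\Omega\eta^2e^{-c\Omega})=O(\eta^2/\Omega)$.

*Second order.* Let $A^{(2)}$ and $b^{(2)}$ be the coefficients of $t^2$ in $A_t$ and $b_t^\theta$, and let $F=A^{(2)}V'+b^{(2)}$. Since $S_1,\Theta_1=O(\eta/\Omega)$, we have
$$R_2=V'F+O(\eta^2/\Omega),\qquad G_2=F+O(\eta^2/\Omega).$$
The first remainder vanishes at the pole and is therefore $O(\theta\eta^2/\Omega)$. Averaging (3.4) gives $V'\overline S_2'=-\overline R_2$ and $(V'\overline\Theta_2)'=-\overline G_2$. We integrate these equations from $0$ and from $\theta_*$, respectively, and obtain
$$\overline S_2-V'\overline\Theta_2=-\int_0^{\theta_*}\overline F\,d\theta+O(\eta^2/\Omega).$$

To second order, the scalar factor in the drift (4.8) is
$$z-\alpha_1x-\alpha_2yz-\tfrac12|\alpha|^2z+\alpha_2^2y^2z+\alpha_1\alpha_2xy .$$
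Using (4.6) and averaging over $\psi$, we find
$$
\overline{b^{(2)}}=z\sin\theta\Big[\tfrac12\operatorname{Re}(\beta\alpha^2)+|\alpha|^2-\tfrac12\alpha_2^2\sin^2\theta\Big],\qquad\overline{A^{(2)}}=\tfrac12\alpha_2^2(3-z^2).
$$
Here $\alpha$ stands for its first Taylor coefficient, $\beta h/\Lambda=-(\kappa h/\nu)[1+O(1/\Omega)]$. Up to $O(\eta^2/\Omega)$, we then have $\operatorname{Re}(\beta\alpha^2)=(3-\lambda^2)\eta^2$, $|\alpha|^2=(1+\lambda^2)\eta^2$, and $\alpha_2^2=\lambda^2\eta^2$. To the same accuracy,
$$
\begin{aligned}
\overline F&=\tfrac12\eta^2\sin\theta\,\big[(5+3\lambda^2)z+\lambda^2H_e(3-z^2)\big],\\
\int_0^{\theta_*}\overline F\,d\theta&=\tfrac1{12}\eta^2(1+H_1)\big[(15+9\lambda^2)(1-H_1)+2\lambda^2H_1(8+H_1-H_1^2)\big].
\end{aligned}\tag{4.11}
$$

Finally, we express $\mathcal T_0(H_e)$ through $\mathcal T_0(H_1)$ by means of (2.5). This lowers the barrier by a further amount $(1+H_1)(H_1-H_e)$, which is given by (4.9). The sum of this amount and (4.11) is $K\eta^2$, where
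$$
\boxed{\;K=\frac{1+H_1}{12}\Big[15+12H-9H_1+\lambda^2\big(9+H_1+2H_1^2-2H_1^3\big)\Big].\;}\tag{4.12}
$$

### C. Formula for all frequencies

The two ranges can now be combined into our main result.

*Fix $\lambda>0$ and $d_0>0$, and define $\eta$ and $H_1$ by (4.1). Let $|H|\le1-d_0$, and let (2.3) hold with $H_1$ in place of $H$. There are constants $\eta_0,C>0$, depending only on $\lambda$ and $d_0$, such that for all $\Omega\ge0$, all $a>0$, and $0<\eta\le\eta_0$,*
$$
\boxed{\;\mathcal T=\mathcal T_0(H_1)\;\frac{\exp(-2aK\eta^2)}{I_0(2ah\chi)}\;e^{\mathcal R},\qquad|\mathcal R|\le C\Big(\eta\ln\frac1\eta+\frac{a\eta^2}{1+\Omega}\Big),\;}\tag{4.13}
$$
*with $\mathcal T_0$, $\chi$, and $K$ given by (2.2), (4.3), and (4.12).*

For $\Omega>\Omega_0$ this is the result of Sec. IV B. For $\Omega\le\Omega_0$ it is equivalent to (4.5), because the changes due to $H_1-H$ and $K$ then lie within the error term. Thus $K$ is significant only at high frequencies. In either range, Eq. (3.8) with the corresponding family reduces the temperature-dependent error to $O(a\eta^{n+1})$ for any $n$, at the cost of the quadratures (3.5).

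Since $\ln I_0(s)\sim s$ for large $s$, every limit point of $(2a)^{-1}\ln\mathcal T$ as $a\to\infty$ has the form
$$
U=\tfrac12(1+H_1)^2-h\chi-K\eta^2+O\big(\eta^2/(1+\Omega)\big).\tag{4.14}
$$
This is the activation barrier in units of $mH_a$.

## V. MAGNETIC RELAXATION AND INDUCED MAGNETIZATION

We now set $H_z=0$ and use mirror-symmetric starting points and boundaries for the two states. In the two-state description of Ref. [3], the relaxation time and the stationary magnetization are
$$
t_{\rm rel}=\frac{\mathcal T_{+1}\mathcal T_{-1}}{\mathcal T_{+1}+\mathcal T_{-1}},\qquad\mu_\infty=\frac{\mathcal T_{+1}-\mathcal T_{-1}}{\mathcal T_{+1}+\mathcal T_{-1}},\tag{5.1}
$$
where $\mathcal T_\sigma$ is the MFPT from the state $\sigma$.

### A. Weak field of any frequency

Let $\chi_\sigma=\chi(0,\sigma\rho\Omega)$. If $h\to0$ and $ah^2\to0$, with $ah$ otherwise unrestricted, Eq. (4.13) gives, uniformly in $\Omega$,
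$$
\frac{t_{\rm rel}}{t_{\rm rel}|_{h=0}}=\frac{2+o(1)}{I_0(2ah\chi_{+1})+I_0(2ah\chi_{-1})},\qquad
\mu_\infty=\frac{I_0(2ah\chi_{-1})-I_0(2ah\chi_{+1})}{I_0(2ah\chi_{-1})+I_0(2ah\chi_{+1})}+o(1).\tag{5.2}
$$
By (4.4),
$$
\frac{\chi_{\rho}}{\chi_{-\rho}}=\frac{\cosh[\pi(1+\Omega)/2\lambda]}{\cosh[\pi(1-\Omega)/2\lambda]}>1\qquad(\Omega>0).\tag{5.3}
$$
The leading term of $\mu_\infty$ thus has the sign $-\rho$ at every nonzero frequency and every damping. This extends the sign rule found in Ref. [3] for rapid rotation. By (4.14), a fixed and sufficiently weak field of nonzero frequency gives $\mu_\infty\to-\rho$ as $a\to\infty$.

Since both $\chi_\sigma$ are positive, a sufficiently weak field lowers *both* barriers. No axial field can do this. At high frequencies, however, $\chi_\sigma$ is exponentially small, and the effect is confined to exponentially small amplitudes.

The frequency dependence is not Lorentzian. As $\lambda\to0$, the product $\lambda\chi^2$ tends to $2\pi\nu$ for $0<\nu<1$ and to zero for $\nu<0$ or $\nu>1$. The reason is that the precession frequency falls from 1 to 0 along the escape path, so every frequency in this band is resonant somewhere. The same mechanism is known for underdamped particles [21]. For $\lambda=0.1$ and $\nu=0.9$, Eq. (4.3) gives $\chi\approx7.4$, compared with $\chi=1$ for a static field.

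The resonant term of the three-mode approximation [7] predicts a relative decrease of the lifetime by $ah^2/[(1-\nu)^2+\lambda^2+ah^2]$. This expression vanishes as $a\to\infty$ at fixed $ah$ and $\lambda$. The exact limit of the relative decrease is $1-1/I_0(2ah\chi)$, which is approximately $(ah\chi)^2$ for small $ah$.

### B. Rapidly rotating field

The MFPT of Ref. [3] is $\mathcal T_0(\sigma h_{\rm eff})$, with $h_{\rm eff}=-\rho h^2/\Omega$. Let $\Omega\to\infty$ with $h$ bounded away from zero and $|h_{\rm eff}|$ bounded away from one. Then $H_1=\sigma h_{\rm eff}+O(\eta^2/\Omega)$, the term $h\chi$ is negligible, and (4.13) gives
$$
\ln\frac{\mathcal T_\sigma}{\mathcal T_0(\sigma h_{\rm eff})}=-\frac{2ah^2}{\Omega^2}\big[K+O(1/\Omega)\big]+o(1)\tag{5.4}
$$
uniformly in $a$.

For $H=0$, Eq. (4.12) gives $K\ge(1+H_1)/2>0$. Hence the effective-field formula is asymptotically exact **if and only if** $ah^2/\Omega^2\to0$. This condition permits $a|h_{\rm eff}|\gg1$, so it justifies the strong induced magnetization predicted in Ref. [3].

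For $ah^2/\Omega^2\gg1$, the effective-field formula overestimates both lifetimes, and therefore $t_{\rm rel}$, by an exponentially large factor. For $|h_{\rm eff}|\ll1$ the leading term of its exponent is $(5+3\lambda^2)ah^2/2\Omega^2$. The sign agrees with the simulations reported in Fig. 2 of Ref. [3], which lie below the effective-field prediction.

## VI. CONCLUSIONS

We have obtained one explicit expression for the MFPTs of a uniaxial nanoparticle in a rotating field, with an error bound that holds at all frequencies and temperatures. The derivation uses two properties of the model: a rigid rotation does not affect the required estimates, and a conformal map turns a strong, rapidly rotating field into a weak perturbation.

The result gives the exact linear response of the activation barrier for any damping, frequency, and bistable axial field. It also gives the leading correction to the effective-field theory and the precise condition under which that theory holds.

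The constants $\eta_0$ and $C$ have not been evaluated, and we do not claim that they are uniform as $\lambda\to0$ or as the barrier disappears. Strong resonant fields, which can create quasiperiodic attractors [7,8], lie outside the range of the result.
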